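\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Bimatrix games of bounded rank and shadows of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of Nash equilibria of nondegenerate $n\times n$ games of rank at most $k$. We prove that its exponential growth rate tends, as $k\to\infty$, to the rate for unrestricted games; in particular, games of fixed rank can have more than $2.414^n$ equilibria. We show that the rate for rank $k$ is exactly the growth rate for the vertices of $(k+1)$-dimensional shadows of $n$-polytopes with $2n$ facets.
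\end{abstract}

\maketitle

\section{Introduction}

A bimatrix game is a pair of real matrices $(A,B)$ of the same size, and its rank is the rank of $A+B$. The maximal number of Nash equilibria of a nondegenerate $n\times n$ game is not known. Quint and Shubik \cite{QS} conjectured that it is $2^n-1$. This is true for $n\le 5$ \cite{ITS}, but von Stengel \cite{vS99} found games with about $(1+\sqrt2)^n/\sqrt n$ equilibria. At the other extreme, a nondegenerate game of rank $0$ has just one. Kannan and Theobald \cite{KT} introduced the hierarchy of games of fixed rank, and asked how their number of equilibria compares with that of general games. Games of rank $1$ can have $2^n-1$ equilibria \cite{vS12,AGMS}, and we know of no larger published count for any fixed rank.

A shadow of a polytope is its image under a linear map to a space of low dimension. Shadows with many vertices give hard instances for the simplex method \cite{AZ,Go,Mu}, and small linear programs for polygons and for the second-order cone \cite{BN,FRT}. In the classical constructions, two more facets double the number of vertices.

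This paper answers the question of Kannan and Theobald on the exponential scale, in the limit of large rank. We prove that the maximal number of equilibria in rank $k$ is $\gamma_k^{\,n+o(n)}$, where $\gamma_k$ tends to the growth rate $\gamma$ of unrestricted games. Thus any bound on the rank which tends to infinity, however slowly, leaves the growth rate unchanged. We also prove that $\gamma_k$ is the growth rate for $(k+1)$-dimensional shadows, so the two extremal problems above are one and the same. We do not determine $\gamma$, and we do not decide whether $\gamma_k<\gamma$ for an individual $k$.

\medskip

In Section \ref{sec:defs} we collect what we need about games and shadows. Section \ref{sec:regular} introduces regular supports and relates them to equilibria. In Section \ref{sec:stacking} we show that their numbers can be multiplied without raising the rank, and deduce that $\gamma_k\to\gamma$. Section \ref{sec:shadows} states the correspondence with shadows and proves one direction; it then gives three consequences and a conjecture. Finally, Section \ref{sec:converse} proves the other direction.

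\section{Games and shadows}\label{sec:defs}

We write $\one$ for an all-ones vector, and $A_{IJ}$ for the submatrix of $A$ with rows $I$ and columns $J$. Inequalities between vectors are coordinatewise.

\begin{defn}
Let $(A,B)$ be an $m\times n$ game. A \textbf{Nash equilibrium} is a pair of probability vectors $x\in\RR^m$ and $y\in\RR^n$ such that $x$ is supported on the largest coordinates of $Ay$, and $y$ is supported on the largest coordinates of $B^Tx$. These coordinates are the \textbf{best responses} to $y$ and to $x$. The game is \textbf{nondegenerate} if no probability vector with $s$ nonzero entries has more than $s$ best responses.
\end{defn}

Let $E(n)$ be the largest number of equilibria of a nondegenerate $n\times n$ game. Let $E_k(n)$ be the largest number among such games of rank at most $k$. Throughout, $k\ge1$. The following are the best known exponential bounds; the second comes from the upper bound theorem \cite{McM}.

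\begin{thm}\cite{vS99,Ke}\label{thm:known}
We have $E(6)\ge75$, and there is a constant $c>0$ such that $E(n)\ge c\,(1+\sqrt2)^n/\sqrt n$ for all even $n$. On the other hand, $\limsup E(n)^{1/n}\le\sqrt{27/4}$.
\end{thm}

\begin{defn}
A \textbf{$k$-shadow} of a polytope is its image under an affine map to $\RR^k$. The \textbf{extension complexity} of a polytope $R$ is the least number of facets of a polytope having $R$ as a shadow.
\end{defn}

Let $S_k(n)$ be the largest number of vertices of a $k$-shadow of an $n$-dimensional polytope with at most $2n$ facets. Goldfarb's cubes give $S_2(n)\ge2^n$; see \cite{AZ,Go}. Similarly, the regular $v$-gon has extension complexity at most $2\log_2v+O(1)$ \cite{BN,FRT,VGG}. By the upper bound theorem, a polytope with $v$ vertices has extension complexity at least $(1.440-o(1))\log_2v$; bounds of this kind appear in \cite{GG,VGG}.

\section{Regular supports}\label{sec:regular}

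We will count equilibria through their supports. The following definition is a form of the usual description of equilibria by complementary vertices of two polyhedra \cite{vS99}. We do not assume that the payoffs are positive.

\begin{defn}\label{def:regular}
Let $(A,B)$ be an $m\times n$ game. A pair of sets $I\subseteq[m]$ and $J\subseteq[n]$ with $|I|=|J|$ is a \textbf{regular support} if $A_{IJ}$ and $B_{IJ}$ are nonsingular, and there are vectors $x,y\ge0$ with supports $I,J$ such that:
\begin{itemize}
\item $Ay\le\one$, with equality exactly on $I$;
\item $B^Tx\le\one$, with equality exactly on $J$.
\end{itemize}
The pair $(\emptyset,\emptyset)$ is a regular support, with $x=0$ and $y=0$.
\end{defn}

The vectors $x$ and $y$ are determined by $(I,J)$. Their scale is not prescribed, and this freedom drives the construction of the next section.

\begin{lem}\label{lem:basic}
Let $(I,J)$ be a regular support of $(A,B)$.
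\begin{enumerate}
\item It is a regular support of every game close enough to $(A,B)$.
\item It remains regular if we multiply columns of $A$, or rows of $B$, by positive numbers.
\item The pair $(J,I)$ is a regular support of $(B^T,A^T)$.
\end{enumerate}
\end{lem}

\begin{proof}
The nonzero parts of $y$ and $x$ are $A_{IJ}^{-1}\one$ and $(B_{IJ}^T)^{-1}\one$. They depend continuously on the game, and the remaining conditions are strict inequalities. This proves (1). For (2), divide the corresponding entries of $y$ or $x$ by the same numbers. For (3), exchange $x$ and $y$.
\end{proof}

Regular supports and equilibria are essentially the same thing.

\begin{prop}\label{prop:equil}
\begin{enumerate}
\item If $(A,B)$ has $\rho$ regular supports, there is a nondegenerate game with the same sum $A+B$ and at least $\rho-1$ equilibria.
\item A nondegenerate game with positive entries and $e$ equilibria has at least $e+1$ regular supports.
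\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider $(A',B')=(A+D,B-D)$ for a small matrix $D$. By Lemma \ref{lem:basic}(1), all $\rho$ supports remain regular. Each nonempty one gives an equilibrium with that support, once we normalize $x$ and $y$.

Suppose that a probability vector $y$ with support $J$ has a set $I$ of $|J|+1$ best responses. Then the square matrix $(A'_{IJ}\mid\one)$ is singular. Its determinant is a nonzero polynomial in $D$, and the same holds for the analogous determinants of $B'$. So the game is nondegenerate for generic $D$.

(2) Let $(x,y)$ be an equilibrium with supports $I$ and $J$. The elements of $I$ are best responses to $y$, so $|I|\le|J|$, and symmetrically $|J|\le|I|$. Hence $I$ and $J$ are exactly the sets of best responses. As the payoffs are positive, we can rescale $x$ and $y$ to satisfy the two conditions of Definition \ref{def:regular}.

If $A_{IJ}$ were singular, we could move $y$ along its kernel inside the bounded set $\{y\ge0: Ay\le\one\}$, until an entry of $y$ vanishes or a new row becomes tight. The rows in $I$ stay tight, so the resulting vector is nonzero and has more best responses than nonzero entries. This is impossible. Likewise $B_{IJ}$ is nonsingular. Thus $(I,J)$ is regular and determines the equilibrium. The empty support supplies one more.
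\end{proof}

Let $\rho_k(m,n)$ be the largest number of regular supports of an $m\times n$ game of rank at most $k$. We abbreviate $\rho_k(n)=\rho_k(n,n)$, and write $\rho(n)=\rho_n(n)$ for the maximum with no restriction on the rank.

Adding a constant to all payoffs preserves nondegeneracy and the equilibria, and raises the rank by at most one. Proposition \ref{prop:equil} therefore gives
\begin{equation}\label{eq:compare}
\rho(n)=E(n)+1,\qquad \rho_k(n)\le E_k(n)+1\le\rho_{k+1}(n).
\end{equation}

\section{Stacking games}\label{sec:stacking}

If we place two games along the diagonal, their numbers of regular supports multiply, but their ranks add. We now fill in the other two blocks so that the ranks do not add. When all the blocks are $1\times1$, this is von Stengel's game of rank $1$ \cite{vS12,AGMS}, and the choice of scales is taken from there. The resulting polyhedra have block triangular descriptions, like the deformed products of Amenta and Ziegler \cite{AZ}.

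\begin{thm}\label{thm:stack}
For all $m_1,n_1,m_2,n_2$ we have
\[
\rho_k(m_1+m_2,\,n_1+n_2)\ \ge\ \rho_k(m_1,n_1)\,\rho_k(m_2,n_2).
\]
\end{thm}

\begin{proof}
For $i=1,2$, let $(A_i,B_i)$ be an $m_i\times n_i$ game attaining $\rho_k(m_i,n_i)$. Write $A_i+B_i=U_iV_i^T$, where $U_i$ and $V_i$ have $k$ columns. For $t>0$ put
\[
A=\begin{pmatrix}A_1&t\,U_1V_2^T\\0&t^2A_2\end{pmatrix},\qquad
B=\begin{pmatrix}B_1&0\\t\,U_2V_1^T&t^2B_2\end{pmatrix}.
\]
This game has rank at most $k$, because
\[
A+B=\begin{pmatrix}U_1\\tU_2\end{pmatrix}\begin{pmatrix}V_1\\tV_2\end{pmatrix}^{T}.
\]
Divide the last $n_2$ columns of $A$ and the last $m_2$ rows of $B$ by $t^2$. By Lemma \ref{lem:basic}(2), the regular supports do not change, and the matrices become
\[
\begin{pmatrix}A_1&t^{-1}U_1V_2^T\\0&A_2\end{pmatrix},\qquad
\begin{pmatrix}B_1&0\\t^{-1}U_2V_1^T&B_2\end{pmatrix}.
\]
As $t\to\infty$ they converge to a block diagonal game. In that game, the union of a regular support of $(A_1,B_1)$ and a regular support of $(A_2,B_2)$ is regular. By Lemma \ref{lem:basic}(1), all of these unions are regular supports of $(A,B)$ when $t$ is large.
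\end{proof}

For example, two copies of the $1\times1$ game $A_i=B_i=(1)$ give
\[
A=B^T=\begin{pmatrix}1&2t\\0&t^2\end{pmatrix}.
\]
For $t>2$ this game of rank $1$ has four regular supports, with $x=y$ equal to $(0,0)$, $(1,0)$, $(0,t^{-2})$ and $(1-2/t,\,t^{-2})$.

Theorem \ref{thm:stack} shows that $\rho_k(n)$ and $\rho(n)$ are supermultiplicative in $n$, and both are at most $4^n$. By Fekete's lemma, the limits
\[
\gamma_k=\lim_{n\to\infty}\rho_k(n)^{1/n},\qquad \gamma=\lim_{n\to\infty}\rho(n)^{1/n}
\]
exist, and we have $\rho_k(n)\le\gamma_k^n$ and $\rho(n)\le\gamma^n$ for all $n$. By \eqref{eq:compare} and Theorem \ref{thm:known}, $\gamma$ is the growth rate of $E(n)$, and
\begin{equation}\label{eq:gamma}
1+\sqrt2\ \le\ \gamma\ \le\ \sqrt{27/4}.
\end{equation}

\begin{thm}\label{thm:main}
For all $n$ and $k$,
\[
E_k(n)+1\ \ge\ \bigl(E(k)+1\bigr)^{\lfloor n/k\rfloor}.
\]
The sequence $\gamma_1\le\gamma_2\le\cdots$ converges to $\gamma$. If $k(n)\to\infty$, then
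\[
E_{k(n)}(n)=\gamma^{\,n+o(n)}.
\]
\end{thm}

\begin{proof}
Every $k\times k$ game has rank at most $k$, so $\rho_k(k)=E(k)+1$. Stack $\lfloor n/k\rfloor$ copies of an optimal $k\times k$ game, and use a zero game for any remaining rows and columns. Theorem \ref{thm:stack} gives $\rho_k(n)\ge(E(k)+1)^{\lfloor n/k\rfloor}$, and the first claim follows from \eqref{eq:compare}.

It follows that $\rho(k)^{1/k}\le\gamma_k\le\gamma$, and the left side tends to $\gamma$. This proves the second claim.

For the third, we have $E_{k(n)}(n)\le\gamma^n$. For each fixed $k$ and all large $n$, we also have $E_{k(n)}(n)\ge\rho_k(n)-1$. Thus $\liminf E_{k(n)}(n)^{1/n}\ge\gamma_k$ for every $k$.
\end{proof}

Combining this with Theorem \ref{thm:known}, we obtain
\[
\gamma_6\ge76^{1/6}>2.05,\qquad \gamma_k\ge(1+\sqrt2)\Bigl(1-O\Bigl(\frac{\log k}{k}\Bigr)\Bigr).
\]
So games of rank at most $6$ already exceed the Quint--Shubik bound by an exponential factor. For a large enough fixed $k$, we have $E_k(n)>2.414^n$ for all large $n$.

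We will also need to know that square games are asymptotically the best ones.

\begin{lem}\label{lem:square}
For all $p$ and $q$ we have $\rho_k(p,q)\le\gamma_k^{(p+q)/2}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(3), $\rho_k(p,q)=\rho_k(q,p)$. Theorem \ref{thm:stack} then gives $\rho_k(p,q)^2\le\rho_k(p+q)\le\gamma_k^{p+q}$.
\end{proof}

\section{Shadows, three consequences and a conjecture}\label{sec:shadows}

The equilibria of a game of rank $1$ lie on the solution path of a parametric linear program \cite{Th,AGMS}, and such a path traces out a planar shadow. We show that, on the exponential scale, this connection loses nothing in either direction, for any rank. We write $\binom{N}{\le k}=\sum_{j\le k}\binom Nj$.

\begin{thm}\label{thm:shadow}
\begin{enumerate}
\item We have $S_{k+1}(n)\ge E_k(n)+1$.
\item Every $(k+1)$-shadow of a polytope with at most $N$ facets has at most $2\binom{N}{\le k}\gamma_k^{N/2}$ vertices.
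\end{enumerate}
Consequently, for every fixed $k$,
\[
\lim_{n\to\infty}E_k(n)^{1/n}=\lim_{n\to\infty}S_{k+1}(n)^{1/n}=\gamma_k.
\]
\end{thm}

Part (2) is proved in Section \ref{sec:converse}. The last statement then follows from
\[
\rho_k(n)\le E_k(n)+1\le S_{k+1}(n)\le2\tbinom{2n}{\le k}\gamma_k^n.
\]

\begin{proof}[Proof of part (1)]
Take a nondegenerate $n\times n$ game of rank at most $k$ with $E_k(n)$ equilibria, and add a constant to make all payoffs positive. The new game $(A,B)$ satisfies $A+B=UV^T+c\,\one\one^T$ for some real $c$, where $U$ and $V$ have $k$ columns. Let
\[
P=\{u\in\RR^n: u\ge0,\ B^Tu\le\one\},\qquad \pi(u)=(U^Tu,\ \one^Tu)\in\RR^{k+1}.
\]
Then $P$ is an $n$-dimensional polytope with at most $2n$ facets.

Let $(I,J)$ be a regular support, with vectors $x$ and $y$. The linear function $\ell(u)=u^T(A+B)y-\one^Tu$ factors through $\pi$. For $u\in P$,
\[
\one^Ty-\ell(u)=u^T(\one-Ay)+(\one-B^Tu)^Ty\ \ge\ 0.
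\]
Equality holds exactly when $u$ vanishes outside $I$ and $B^Tu$ equals $1$ on $J$. Since $B_{IJ}$ is nonsingular, this means $u=x$. Hence $\pi(x)$ is a vertex of $\pi(P)$, and $x$ is its only preimage in $P$.

The vector $x$ determines both $I$ and $J$, so different regular supports give different vertices. By Proposition \ref{prop:equil}(2), there are at least $E_k(n)+1$ of them.
\end{proof}

Firstly, Theorems \ref{thm:main} and \ref{thm:shadow} give shadows of fixed dimension with exponentially more vertices than those of Goldfarb's cubes.

\begin{cor}
For every $\varepsilon>0$ there is a $k$ such that $S_k(n)\ge(1+\sqrt2-\varepsilon)^n$ for all large $n$.
\end{cor}

Secondly, the case $k=1$ identifies two problems. Von Stengel \cite{vS12} asked whether games of rank $1$ can have more than $2^n$ equilibria. By Theorem \ref{thm:shadow}, they can have exponentially more if and only if planar shadows of $n$-polytopes with $2n$ facets can have exponentially more than $2^n$ vertices.

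Thirdly, the growth rate of Nash equilibria governs how small the extension complexity of a low-dimensional polytope can be.

\begin{cor}
Let $\kappa=2/\log_2\gamma$, so that $1.451<\kappa<1.573$.
\begin{enumerate}
\item Polytopes with $v\to\infty$ vertices and dimension $o(\log v)$ have extension complexity at least $(\kappa-o(1))\log_2v$.
\item For every $\varepsilon>0$ there are polytopes of bounded dimension, with arbitrarily large numbers $v$ of vertices, whose extension complexity is at most $(\kappa+\varepsilon)\log_2v$.
\end{enumerate}
\end{cor}

\begin{proof}
The numerical bounds come from \eqref{eq:gamma}.

(1) Let $N$ be the extension complexity, and let $k$ be the dimension. A polytope with $N$ facets has at most $2^N$ vertices, so $N\ge\log_2v$ and $k=o(N)$. Hence $\binom N{\le k}=2^{o(N)}$. Theorem \ref{thm:shadow}(2) and $\gamma_k\le\gamma$ give $v\le2^{o(N)}\gamma^{N/2}$.

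(2) By Theorem \ref{thm:main}, we can choose $k$ with $2/\log_2\gamma_k<\kappa+\varepsilon$. The shadows attaining $S_{k+1}(n)$ have $\gamma_k^{\,n+o(n)}$ vertices and extension complexity at most $2n$.
\end{proof}

\medskip

What remains of the question of Kannan and Theobald is whether the limit in Theorem \ref{thm:main} is reached at a finite rank. We expect that it is not, but we have no proof.

\begin{conj}
For every $k$ we have $\gamma_k<\gamma$.
\end{conj}

\section{From shadows to games}\label{sec:converse}

In this section we prove Theorem \ref{thm:shadow}(2). It follows from Lemma \ref{lem:square} and the next proposition, applied with $j+1$ equal to the dimension of the shadow. A shadow of dimension $0$ needs no argument.

\begin{prop}
Let $P$ be a $d$-dimensional polytope with $N$ facets. Suppose that $P$ has a shadow of dimension $j+1\ge1$ with $v$ vertices. Then there is a $(d-j)\times(N-d)$ game of rank at most $j$ with at least $v\big/\bigl(2\binom Nj\bigr)$ regular supports.
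\end{prop}

The idea is that each vertex of the shadow is optimal for a cone of objective functions. An extreme ray of this cone has a dual solution with $j$ extra zeros. We keep the vertices for which these zeros occur in the same places, and read the primal and dual solutions as the strategies of two players. As in \cite{vS99}, one of the solutions serves as the origin.

\begin{proof}
Write $P=\{\xi\in\RR^d:H\xi\le h\}$, where $H$ has $N$ rows. We may assume that the shadow is the image of $P$ under a matrix $C$ of rank $j+1$ with rows $c_0,\ldots,c_j$; in particular $j+1\le d$. Let $C'$ be the matrix with rows $c_1,\ldots,c_j$. For $Z\subseteq[N]$, let $H_Z$ consist of the rows of $H$ indexed by $Z$.

\textit{General position}: Since $P$ is bounded and has nonempty interior, the shadow varies continuously with $(H,h,C)$ in the Hausdorff metric. Each of its vertices is therefore a limit of vertices of the nearby shadows, and a small perturbation does not decrease their number. So we may assume the following.
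\begin{itemize}
\item[(a)] Any $d+1$ rows of $(H\mid h)$ are linearly independent.
\item[(b)] Any $d$ vectors among the rows of $H$ and $C$ are linearly independent.
\end{itemize}

\textit{Dual solutions}: Above each of $v$ vertices of the shadow, choose a vertex $\xi$ of $P$. By (a), its set $Z$ of tight inequalities has size $d$, and different vertices give different sets $Z$. The vertex $\xi$ maximizes the objective $C^T\lambda$ over $P$ for some $\lambda=(\lambda_0,\ldots,\lambda_j)\ne0$. By linear programming duality, this $\lambda$ lies in the cone
\[
\Lambda_Z=\{\lambda\in\RR^{j+1}:(H_Z^T)^{-1}C^T\lambda\ge0\}.
\]
This cone is pointed, because $C^T$ is injective, and we have just seen that it is nonzero. Replace $\lambda$ by a generator of one of its extreme rays, and let $w\in\RR^Z$ be the nonnegative vector with
\begin{equation}\label{eq:dual}
H_Z^Tw=C^T\lambda.
\end{equation}
On an extreme ray, at least $j$ entries of $w$ vanish. Equation \eqref{eq:dual} is a nontrivial linear relation, so by (b) it involves at least $d+1$ vectors. It follows that exactly $j$ entries of $w$ vanish, and that $\lambda_0\ne0$. Let $T\subset Z$ index the vanishing entries.

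There are at most $2\binom Nj$ possibilities for $T$ and the sign of $\lambda_0$. Hence there is a family $\mathcal Z$ of at least $v/\bigl(2\binom Nj\bigr)$ sets $Z$ on which both are constant. After replacing $c_0$ by $-c_0$ if necessary, and rescaling, we have $\lambda_0=1$ for all $Z\in\mathcal Z$.

\textit{Two affine spaces}: Let $L=[N]\setminus T$, $p=d-j$ and $q=N-d$, so that $|L|=p+q$. Consider the following affine subspaces of $\RR^L$:
\begin{align*}
X&=\{(h-H\xi)_L:\ \xi\in\RR^d,\ H_T\xi=h_T\},\\
Y&=\{w\in\RR^L:\ H_L^Tw=c_0+C'^T\lambda'\text{ for some }\lambda'\in\RR^j\}.
\end{align*}
Let $F\subseteq L$ be any set of size $p$. By (b), the rows of $H_{F\cup T}$ form a basis of $\RR^d$. So a point of $X$, and its $\xi$, are determined freely and affinely by the coordinates in $F$. Again by (b), the rows of $H_F$ and $C'$ form a basis. So a point of $Y$, and its $\lambda'$, are determined freely and affinely by the coordinates in $L\setminus F$.

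Now let $F=Z\setminus T$ with $Z\in\mathcal Z$. The unique point of $X$ which vanishes on $F$ comes from the vertex $\xi$, so it is positive on $L\setminus F$. The unique point of $Y$ which vanishes on $L\setminus F$ is the vector $w$ of \eqref{eq:dual}, so it is positive on $F$.

\textit{The game}: Fix one such set $F_0$, and list the coordinates in $F_0$ first. There are $p\times q$ matrices $A$ and $B$, and positive vectors $a$ and $b$, such that
\[
X=\{(x,\ b-B^Tx):x\in\RR^p\},\qquad Y=\{(a-Ay,\ y):y\in\RR^q\}.
\]
We compute the inner product of $z\in X$ and $w\in Y$ in two ways:
\[
a^Tx+b^Ty-x^T(A+B)y\ =\ z^Tw\ =\ h_L^Tw-c_0^T\xi-(C'\xi)^T\lambda'.
\]
Here $\xi$ is an affine function of $x$, while $w$ and $\lambda'$ are affine functions of $y$. On the right, only the last term has a part which is bilinear in $x$ and $y$, and that part is a sum of $j$ products of linear forms. Therefore $A+B$ has rank at most $j$.

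Divide row $i$ of both $A$ and $B$ by $a_i$, and column $l$ of both by $b_l$. This preserves the rank of $A+B$. It amounts to rescaling the coordinates of $X$ and of $Y$ by positive numbers, after which $a=\one$ and $b=\one$.

Finally, let $F=Z\setminus T$ with $Z\in\mathcal Z$, and put $I=F_0\setminus F$ and $J=F\setminus F_0$. Then $|I|=|J|$. The point of $X$ which vanishes on $F$ gives a vector $x\ge0$ with support $I$ such that $B^Tx\le\one$, with equality exactly on $J$. The uniqueness of this point says that $B_{IJ}$ is nonsingular. In the same way, the point of $Y$ which vanishes on $L\setminus F$ gives the vector $y$ of Definition \ref{def:regular}, and shows that $A_{IJ}$ is nonsingular. Thus $(I,J)$ is a regular support. It determines $Z$, so the game has at least $|\mathcal Z|$ regular supports.
\end{proof}

\end{document}
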